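\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\rot}{\mathsf R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The second term in thinnest coverings by equal discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least number of unit discs covering a large planar domain has a two-term asymptotic expansion. The result applies to convex domains, polygons and piecewise smooth Lipschitz domains. We also prove that the least density of a covering of the sphere by $n$ equal caps is $2\pi/\sqrt{27}+(c+o(1))n^{-1/2}$ for a constant $c>0$. In both cases the second coefficient is the least interfacial energy of a polycrystal made of hexagonal grains.
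\end{abstract}
\maketitle

\section*{Introduction}
Let $N(D)$ be the least number of closed unit discs that cover a set $D$, and let $A=3\sqrt3/2$ be the area of the regular hexagon inscribed in such a disc. Kershner \cite{K} proved in 1939 that the honeycomb is asymptotically optimal: $A\,N(R\Omega)=|\Omega|R^2+o(R^2)$. For the square, Verblunsky \cite{V} placed the remainder between two positive multiples of $R$. This leaves the question whether the remainder divided by $R$ has a limit.

The same question arises for the largest area $S_n$ of a rectangle covered by $n$ unit discs. Tron \cite{T}, refining Verblunsky's method, showed that the lower limit of $(An-S_n)/\sqrt n$ lies in $(0.727,2.122)$ and the upper limit in $(0.727,4.166)$. It also arises for the least density $\vartheta_n$ of a covering of the sphere by $n$ equal caps, which tends to $2\pi/\sqrt{27}$ \cite{FT}. Stability theorems such as Gruber's \cite{G} show that most cells of a thin covering are nearly regular hexagons, but they do not determine the cost of the others.

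We show that all three limits exist. In the plane,
\[
A\,N(R\Omega)=|\Omega|R^2+\gamma(\Omega)R+o(R),\qquad
\gamma(\Omega)=\inf_u\int_{J_u}\psi(u^+,u^-,\nu)\,d\HH>0 .
\]
Here $u$ runs over the partitions of $\Omega$ into finitely many grains, each labelled by the orientation of a honeycomb, and the exterior of $\Omega$ is a further phase. The density $\psi$ is given by a cell formula. On the sphere we obtain $\vartheta_n=2\pi/\sqrt{27}+(c+o(1))n^{-1/2}$ with $c>0$. The coefficients are characterized variationally; we do not compute them in closed form.

The passage from local rigidity to a partition, and the cell formula with an empty phase, follow the scheme used for lattice molecules by Braides, Garroni and Palombaro \cite{BGP} and for sticky discs by Friedrich, Kreutz and Schmidt \cite{FKS}. Those systems are rigid, whereas a covering can bend. Here a boundary between grains that differ by a small angle $t$ costs only about $t\log(1/t)$ per unit length. This is the law of Read and Shockley \cite{RS}, studied for continuum dislocation energies by Lauteri and Luckhaus \cite{LL} and by Fortuna, Garroni and Spadaro \cite{FGS}. We need, and prove, both bounds in this law for coverings.

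Two further difficulties arise. First, covering is a hard constraint: an arbitrarily small stretch opens a hole in every cell, and a compression is paid for at first order. We therefore interpolate by stream functions and remove the remaining error by pushing the discs away from isolated points. Second, the boundary layer of an optimal covering may be thicker than the scale on which the boundary, or the sphere, looks flat. We therefore pass to sharp interfaces on squares of side about $R^{1/4}$ and then reassemble them.

Section 1 localizes the excess of a covering. Section 2 proves a rigidity estimate and the compactness of the orientations. Section 3 contains the constructions, the cell formula and the planar theorem. Section 4 treats rectangles and the sphere.

\section{Geometric setting}
Throughout, $\Omega\subset\R^2$ is a bounded Lipschitz domain whose unit normal has bounded variation along $\partial\Omega$. Constants $c,C>0$ may depend on $\Omega$. We write $B_r(y)$ for open discs, and $Q^\nu_T$ for the square with centre $0$, side $T$ and a side normal to $\nu$. We put $\omega(t)=t\log(8/t)$, which is increasing and concave on $[0,2]$. For $BV$ functions we refer to \cite{AFP}.

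Let $\LL$ be the triangular lattice with minimal distance $\sqrt3$. Its Voronoi cell $H$ is a regular hexagon of circumradius $1$. A \emph{crystal} is a translate of $e^{i\theta}\LL$, and its \emph{orientation} is $e^{6i\theta}\in S^1\subset\mathbb C$.

A \emph{covering} of an open set $D$ is a locally finite set $X$ with $D\subset X+\overline B_1$. It is \emph{$M$-tame} if every unit disc contains at most $M$ of its points and all of them lie within distance $M$ of $D$. Minimal coverings are tame with an absolute constant, since the points in a unit disc can be replaced by a fixed covering of the concentric disc of radius $2$.

Let $V_x$ be the Voronoi cell of $x\in X$. For a vertex $v$ of $V_x$, let $\alpha_{x,v}$ be the angle of $V_x$ at $v$, and $n_v\ge3$ the number of cells meeting at $v$. Set $\kappa=\sqrt3/4-\pi/12>0$ and define the \emph{excess}
\begin{equation}\label{exc}
\e(x)=A-|V_x\cap D|-\kappa\sum_{v\in D}\Bigl(\frac6{n_v}-\frac{3\alpha_{x,v}}\pi\Bigr),
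\qquad \mu_X=\sum_{x\in X}\e(x)\delta_x ,
\end{equation}
where $v$ runs over the vertices of $V_x$. The terms in brackets sum to zero around each vertex. Hence $\mu_X(\R^2)=A\,\#X-|D|$ when $X$ is finite.

\begin{lemma}\label{cell}
{\rm(i)} If $V_x\subset D$, then $\e(x)\ge0$. There is $\e_0>0$ such that, if also $\e(x)\le\e_0$, then $V_x$ is a hexagon with trivalent vertices, within $C\sqrt{\e(x)}$ of a copy of $H$ centred at $x$.

{\rm(ii)} Let $V_x\subset D$ be a hexagon with trivalent vertices, which lie within $d\le c$ of those of such a copy and at distances from $x$ in $[1-\delta,1]$. Then $\e(x)\le C(\delta+d^2)$.

{\rm(iii)} If $D$ is a rectangle, then $A\,N(D)-|D|\ge\frac\kappa4\HH(\partial D)$.
\end{lemma}
\begin{proof}
This is a local form of the count in \cite{K,FT}. For a triangle $\Delta$ with an angle $\phi$ between sides $\rho_1,\rho_2\le1$, put
\[
w(\Delta)=\frac\phi4+\kappa-|\Delta|
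=\Bigl[\frac{\sqrt3}4+\frac{\phi-\pi/3}4-\frac{\sin\phi}2\Bigr]+\frac{1-\rho_1\rho_2}2\sin\phi .
\]
The bracket is comparable to $(\phi-\pi/3)^2$. Cut a cell $V_x\subset D$ with $k$ sides into $k$ triangles with apex $x$. Since $A=\pi/2+6\kappa$ and $6-k=\sum_v(2-3\alpha_{x,v}/\pi)$, we get
\[
\e(x)=\sum_\Delta w(\Delta)+\kappa\sum_v\Bigl(2-\frac6{n_v}\Bigr).
\]
This gives (i) and (ii).

For (iii), project the points onto $\overline D$ and cut up the polygons $V_x\cap\overline D$ in the same way. We obtain $\e(x)\ge\kappa\sum(2-3\alpha/\pi)$, summed over the angles $\alpha$ of this polygon at its vertices on $\partial D$. Each such vertex contributes in total at least $\kappa$, or $\kappa/2$ at a corner. Consecutive ones are at distance at most $2$.
\end{proof}

Cells as in (i) with $\e(x)\le\e_0$ are called \emph{good}. For tame coverings $\e(x)$ is bounded and depends only on $X$ and $D$ in $\overline B_2(x)$. This has three consequences.

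First, the negative part of $\mu_X$ lies near $\partial D$ and has bounded mass per unit length. Second, moving a nearly straight piece of $\partial D$ by $O(1/T)$ changes by $O(1)$ the excess of a square of side at most $T$ that it crosses transversally. Indeed, the vertex terms cancel inside the square.

Third, coverings can be \emph{patched}. Given tame coverings of neighbourhoods of the pieces of a partition, keep from each the points within distance $2$ of its piece, and take the union. This costs bounded excess per unit length of the lines along which the coverings differ. Patching a crystal into a disc shows that a minimal covering of $R\Omega$ satisfies
\begin{equation}\label{dens}
|\mu_X|(B_\rho(y))\le C\rho\qquad(y\in\R^2,\ \rho\ge1).
\end{equation}

\section{Convergence to a polycrystal}
We use the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}, in the form extended to incompatible fields by M\"uller, Scardia and Zeppieri \cite{MSZ}. Let $U\subset\R^2$ be a bounded simply connected Lipschitz domain. If $\beta\in L^2(U;\R^{2\times2})$ and $\curl\beta$ is a finite measure, there is $\rot\in SO(2)$ with
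\begin{equation}\label{msz}
\|\beta-\rot\|_{L^2(U)}\le C_U\bigl(\|\dist(\beta,SO(2))\|_{L^2(U)}+|\curl\beta|(U)\bigr).
\end{equation}
The constant is invariant under similarities.

\begin{definition}
A \emph{lattice field} on an open set consists of a relatively closed set $S$ and, off $S$, an atlas of $H^1$ maps $\Xi$ into $\R^2$. On overlaps these maps differ locally by orientation-preserving symmetries of $\LL$. The \emph{energy} $q$ is the measure with density
\[
\dist^2(\nabla\Xi,SO(2))\,1_{S^c}+1_{\{\dist(\cdot,S)<1\}}.
\]
The \emph{orientation} is $z=(\overline{\partial\Xi}/|\partial\Xi|)^6$, where $\partial\Xi\in\mathbb C$ is the conformal part of $\nabla\Xi$. We set $z=1$ where this is undefined.
\end{definition}

A covering defines a lattice field. Let $S$ be the union of the cells that are not good, and map each good cell onto a cell of $\LL$, affinely on its six triangles. These maps fit together across edges and around trivalent vertices. For tame coverings Lemma \ref{cell} gives $q(B_\rho)\le C\mu_X(B_{\rho+3})$ whenever $B_{\rho+5}\subset D$.

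\begin{lemma}\label{rigid}
There is a constant $P$ such that every lattice field on $B_{2\rho}$ with $q(B_{2\rho})\le K$, $K\ge1$, satisfies
\[
\min_{a\in S^1}\int_{B_\rho}|z-a|\le P\rho\Bigl(\frac K{\log(e+\rho/K)}+\sqrt K\Bigr).
\]
\end{lemma}
\begin{proof}
Let $L\ge100$ be a constant to be fixed, $s_0=10$ and $s_1=\rho/(L\sqrt K)$. If $s_1\le s_0$ the claim is trivial for $P\ge2\pi s_0L$. This covers small $\rho$, so by induction we may assume the lemma for radii at most $\rho/2$.

\emph{Step 1: removal of isolated defects.} Fix a small absolute constant $c_0$. Call $B_s=B_s(y)$, with $y\in B_\rho$ and $s_0\le s\le4s_1$, \emph{isolated} if
\[
q(B_s)\ge1,\qquad q(B_{8s}\setminus B_s)\le c_0 .
\]
In that case $S$ misses $B_{7s}\setminus B_{s+1}$. Cover $B_{3s}\setminus B_{2s}$ by two overlapping sectors, with charts that agree on one component of the overlap. By \eqref{msz} and Poincar\'e's inequality, each chart is within $C\sqrt{c_0}$ of a rigid motion in root mean square. So on the other component the transition map is that close to the identity. Being a symmetry of $\LL$, it is the identity.

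Thus there is a single chart on the annulus. Join it by a cutoff to the rigid motion, and use the latter in $B_{2s}$. The new field has $q(B_{8s})\le Cc_0\le1/2$, so at least half of the energy in $B_{8s}$ is removed. Apply the induction hypothesis on $B_{4s}$ to both fields. Since they agree outside $B_{3s}$, their orientations differ in $L^1$ by at most $CPs$ times the energy removed.

After at most $2K$ such operations no isolated disc remains. The total change of $z$ in $L^1$ is at most $C_1Ps_1K=C_1P\rho\sqrt K/L$, with $C_1$ absolute. Fix $L\ge2C_1$. It now suffices to prove the estimate, with a constant independent of $P$, for a field without isolated discs.

\emph{Step 2: a local length scale.} Consider the $1$-Lipschitz function
\[
r(y)=\min\bigl\{s_1,\ \inf\{s\ge s_0:q(B_s(y))\ge1\}\bigr\}.
\]
We claim that
\begin{equation}\label{count}
\int_{B_\rho}r^{-2}\le CK .
\end{equation}
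Take a uniformly random system of nested dyadic grids. Let $N_j$ be the expectation of $\sum\min\{1,q(Q)\}$ over the squares of side $2^j$. It is nonincreasing in $j$ and at most $K$. For $s_0\le2^j\le4s_1$, let $h_j$ be the expected number of these squares with centre in $B_\rho$ and $q(Q)\ge1$.

The disc of radius $2^j$ concentric with such a square is not isolated, so its annulus carries energy more than $c_0$. With probability at least $1/2$ this annulus lies in the ancestor of side $2^{j+6}$. Hence $N_j-N_{j+6}\ge ch_j$, and $\sum h_j\le CK$. Moreover $4^jh_j$ is at least the area of $\{r<s_1,\ r\le2^{j-1}\}$. Since $\rho^2/s_1^2=L^2K$, the claim follows.

Let $\zeta(y)$ be the average of $z$ against a smooth kernel on $B_{r(y)/4}(y)$. If $r(y)>s_0$, then $S$ misses $B_{r(y)/2}(y)$, and \eqref{msz} gives a chart there and a rotation $\rot_y$ with $\int|\nabla\Xi-\rot_y|^2\le C$. Thus $z$ is within $L^2$-distance $C$ of a constant on this disc. That is trivially true also if $r(y)=s_0$. Using Fubini's theorem and \eqref{count}, we obtain
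\[
|\nabla\zeta|\le Cr^{-2},\qquad\int_{B_\rho}|z-\zeta|^2\le CK .
\]
By the Sobolev--Poincar\'e inequality, $z$ and $\zeta$ are within $CK$ of a unit constant in $L^2(B_\rho)$. Rotating the plane, we take this constant to be $1$. Then $g=|\zeta-1|+1/r$ satisfies $\|g\|_2\le CK$ and $|\nabla g|\le Cr^{-2}$. The lemma follows unless $\delta=K/\rho$ is small, which we now assume.

\emph{Step 3: the logarithm.} Where $g(y)$ is below a small constant $t_0$, choose the chart for which $|\rot_y-I|\le Cg(y)$. Its gradient is unique, because the six candidates for $\rot_y$ are far apart. For the same reason these gradients agree on overlapping discs $B_{r(y)/8}(y)$. They define a curl-free field $\beta$ on $\{g<t_0\}$. By \eqref{count} and Fubini's theorem,
\[
|\beta-I|\le Cg+h\quad\text{for some }h\ge0\text{ with }\int h^2\le CK .
\]
Choose a dyadic $t\in[\delta^{1/2},\delta^{1/4}]$ such that $Z=\{t<g<2t\}$ satisfies
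\[
\int_Z(r^{-2}+h^2)\le CK/\log(1/\delta).
\]
Put $\tilde\beta=I+\chi(g/t)(\beta-I)$, where $\chi$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $1/r\le2t$ on $Z$,
\[
|\curl\tilde\beta|\le C\,1_Z\,\frac{t+h}{tr^2}\le C\,1_Z\,(r^{-2}+h^2).
\]
The segment from $I$ to a rotation $\rot$ stays within $C|\rot-I|^2$ of $SO(2)$. Hence on $\{g<2t\}$ we have $\dist(\tilde\beta,SO(2))\le\dist(\beta,SO(2))+C(tg+h)$. Now \eqref{msz} gives a rotation $\rot$ with
\[
\|\tilde\beta-\rot\|_2\le C\bigl(\sqrt K+tK+K/\log(1/\delta)\bigr).
\]
Let $a$ be the orientation associated with $\rot$. On $\{g\le t\}$ we have $|z-a|\le C|\tilde\beta-\rot|$, which gives the required bound there. The set $\{g>t\}$ has area at most $CK^2/t^2\le C\delta\rho^2$. In particular $|a-1|\le C\delta$, so $\|z-a\|_2\le CK$. Therefore $\int_{\{g>t\}}|z-a|\le CK^2/t\le C\rho K\delta^{1/2}$.
\end{proof}

\begin{theorem}[compactness]\label{comp}
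Let $U$ be bounded and open, and let $T_n\to\infty$. Let $X_n$ be $M$-tame coverings of open sets containing $T_nU$, with $|\mu_{X_n}|(T_nU)\le MT_n$ and orientations $z_n$. Along a subsequence, $z_n(T_n\cdot)\to z$ in $L^1(U)$, and $T_n^{-1}\mu_{X_n}(T_n\cdot)$ converges weakly$^*$ in $U$ to a measure $\mu\ge0$. Moreover $z\in BV(U;S^1)$ and
\begin{equation}\label{rs}
|Dz|\le\frac{C_M}{\log(e+1/\Theta)}\,\mu,\qquad
\Theta(y)=\limsup_{\rho\to0}\frac{\mu(B_\rho(y))}\rho .
\end{equation}
\end{theorem}
\begin{proof}
Sum Lemma \ref{rigid} over discs of radius $\rho T_n$ with bounded overlap. On compact subsets of $U$, it shows that $z_n(T_n\cdot)$ is within $C\rho+o(1)$ in $L^1$ of its mollification at scale $\rho$. This gives compactness.

In the limit the term $\sqrt K$ disappears. Hence the mollifications $z_\rho$ of $z$ satisfy
\[
|\nabla z_\rho(y)|\le\frac{C\rho^{-2}\mu(B_{3\rho}(y))}{\log(e+\rho/\mu(B_{3\rho}(y)))}
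\le\frac C{\rho^2}\int_{B_{3\rho}(y)}\frac{d\mu(y')}{\log(e+\rho/\mu(B_{6\rho}(y')))} .
\]
Integrate against a nonnegative test function, let $\rho\to0$, and apply the reverse Fatou lemma.
\end{proof}

\section{Asymptotic analysis}
\subsection{Joining coverings}
A slightly distorted crystal is a covering exactly when its triangles have circumradius at most $1$. We call a triangle \emph{$d$-regular} if its sides are within $d$ of $\sqrt3$. The following \emph{push}, of radius $r\ge3$ and strength $\Lambda$, has compact support and yet shrinks circumradii:
\[
y\mapsto y+\Lambda\,h(|y|)\frac y{|y|^2},\qquad h(\rho)=\int_\rho^\infty\Bigl(1-\frac sr\Bigr)_+\frac{ds}s .
\]

\begin{lemma}\label{push}
Let $\Lambda$ be large and $d$ small. Let $\Delta$ be a $d$-regular triangle at distance $\rho\ge\Lambda\log r$ from $0$. Put $p=\Lambda(\max h-\min h)/\rho$, with the extrema taken over its vertices. The push changes the sides by $O(p\log r)$, and it changes the circumradius by an amount in
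\[
[-Cp,-cp]+O(p\,d\log r).
\]
Moreover $(p\log r)^2\le Cp/\Lambda$ and $p\le C\Lambda\rho^{-2}$, while $p\ge c\Lambda\rho^{-2}$ if $\rho\le r/2$. The constants are absolute.
\end{lemma}
\begin{proof}
The norms of the nearest and farthest vertices differ by between $1$ and $2$. This gives the bounds on $p$. It also gives $\Lambda\max h\le Cp\rho^2\log r$: either $\min h=0$, or we use $h(s)\le(1-s/r)\log r$. The bound on the sides follows, and terms of second order are $O(p/\Lambda)$.

Let $o=\sum\lambda_vv$ be the circumcentre, in barycentric coordinates, and $\varrho$ the circumradius. Under displacements $w(v)$ the first variation of $\varrho$ is $\varrho^{-1}\sum\lambda_vw(v)\cdot(v-o)$. For the push it equals
\[
\frac\Lambda{2\varrho}\sum_v\lambda_v\,h(|v|)\,g_v,\qquad g_v=1-\frac{|o|^2-\varrho^2}{|v|^2}.
\]
Write the sum as a covariance plus a product of means. The weights are close to $1/3$. As $|v|$ increases, $h$ decreases and $g$ increases, with oscillation comparable to $1/\rho$. So the covariance contributes an amount in $[-Cp,-cp]$.

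The mean of $g$ is proportional to the first variation under the divergence-free field $y/|y|^2$. A trace-free linear field does not change the circumradius of an equilateral triangle to first order. Hence this mean is $O(\rho^{-2}(d+1/\rho))$, and the product of means contributes $O(p\,d\log r+p/\Lambda)$.
\end{proof}

\begin{lemma}\label{phase}
For each $C_0$ there are $r_0,C$ with the following property. Let $B_{r_i}(c_i)$, with $r_i\ge r_0$, be discs of overlap at most $C_0$, and put $\rho_i=|\cdot-c_i|$. Let $\Xi$ be a smooth map into $\R^2/\LL$, defined off the \emph{cores} $c_i$, such that
\begin{equation}\label{ph}
\dist^2(\nabla\Xi,SO(2))+|\nabla^2\Xi|+|\det\nabla\Xi-1|\le C_0\sum_i\rho_i^{-2}1_{\{\rho_i\le r_i/4\}} .
\end{equation}
Then $\Xi^{-1}(0)$ can be changed inside the discs into a $C$-tame covering, in which the $i$-th disc accounts for excess at most $C\log r_i$.
\end{lemma}
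\begin{proof}
Let $f=\sum\rho_i^{-2}1_{\{\rho_i\le r_i/2\}}$. Away from the cores, $\Xi^{-1}(0)$ is a distorted crystal. Its triangles are $d$-regular with $d^2\le Cf$. Their circumradii are $1+O(f)$, since to first order a linear map changes the circumradius of an equilateral triangle only through its determinant.

Add the pushes with centres $c_i$ and radii $r_i$. Outside the discs $\{\rho_i\le\Lambda\log r_i\}$ we have $p_id\log r_i\le d^2+Cp_i/\Lambda$. So for large $\Lambda$ the new circumradii lie between $1-Cf-C\sum p_i$ and $1+Cf-c\sum p_i$. The latter is at most $1$ once $\Lambda$ is large in terms of $C_0$. By Lemma \ref{cell}(ii), the excess per point is at most $C\sum\rho_i^{-2}1_{\{\rho_i\le2r_i\}}$.

Finally patch a crystal into each disc $\{\rho_i\le2\Lambda\log r_i\}$, at cost $C\log r_i$.
\end{proof}

\begin{lemma}[seams]\label{seam}
Let $I$ be a segment of length $r\ge1$. Let $\Xi^\pm$ be area-preserving maps on the concentric disc of radius $2r$, with $|\nabla^j(\nabla\Xi^\pm-\rot)|\le C_0r^{-1-j}$ for $j=0,1,2$ and some rotation $\rot$. Consider the rhombus with diagonal $I$ and half-angle $1/10$.

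There is a map $\Xi$ into $\R^2/\LL$ which equals $\Xi^\pm$ on the two sides of the rhombus and is smooth except at three cores, namely the ends of $I$ and one further point. The left side of \eqref{ph} is at most $C\rho^{-2}$, where $\rho$ is the distance to the cores and $C$ depends only on $C_0$.
\end{lemma}
\begin{proof}
Rotate the source and the target so that $\rot$ is the identity and $I=[0,r]\times\{0\}$. Put $v=\Xi^+-\Xi^-$. Since both determinants are $1$, we have $|\nabla^j\dv v|\le Cr^{-2-j}$. Thus $v'=(\int_0^{y_1}\dv v,0)$ satisfies $|\nabla^jv'|\le Cr^{-1-j}$, and $v-v'$ is divergence-free with bounded oscillation.

Fix a large constant $b$. Choose lattice vectors $\lambda_1,\lambda_2$ such that the fields $v-v'-\lambda_i=\nabla^\perp S_i$ are within $10^{-4}b$ of $b(1,\frac1{100})$ and $b(1,-\frac1{100})$, respectively. The level curve of $S_1$ through the left end of $I$ meets that of $S_2$ through the right end at a point $c$ near the middle. Normalize $S_i(c)=0$. Then $S_i$ vanishes at both ends of the segment $I_i$ joining $c$ to the corresponding end of $I$.

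In the rhombus with diagonal $I_i$ and half-angle $1/100$, let $\chi$ pass from $0$ on the side of $\Xi^-$ to $1$ on the other side, with $|\nabla^j\chi|\le C\rho^{-j}$. Set
\[
\Xi=\Xi^-+\nabla^\perp(\chi S_i)+\chi v' .
\]
Where $\chi=1$ this is $\Xi^+$ modulo the lattice. Since $|\nabla^jS_i|\le C\rho^{1-j}$ for $j\le3$, the matrix $\nabla\Xi-\rot$ is $O(\rho^{-1})$, while its gradient and its trace are $O(\rho^{-2})$. The estimate follows.
\end{proof}

A covering is \emph{$\epsilon$-close} to a crystal in a region if it is obtained there by moving each point of the crystal by at most $\epsilon$.

\begin{corollary}\label{join}
Let $0<t\le2$. In each of the following cases two coverings can be joined across a line, within distance $C/t$ of it, with excess at most $C\omega(t)/t$ per length $1/t$:

{\rm(a)} they are crystals whose orientations differ by at most $t$;

{\rm(b)} in that strip they are $\epsilon(t)$-close to the same crystal, with $\epsilon(t)>0$ small enough.

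\noindent The resulting covering is $C$-tame in the strip. In case {\rm(b)} the line may be replaced by the boundary of a square.
\end{corollary}
\begin{proof}
For $t$ bounded below we patch. Otherwise let $r=1/t$. In case (a), cut the line into seams of length $r$, and apply Lemma \ref{phase} with radii $4r$.

In case (b), switch from one covering to the other at the line. All triangles are $2\epsilon$-regular. Only those at the line can have circumradius above $1$, and by at most $C\epsilon$. Apply pushes of radius $r$ centred along the line at spacing $r/4$, and patch at their centres as before. By Lemma \ref{push}, for small $\epsilon$ no circumradius increases, and those at the line decrease by at least $cr^{-2}$.
\end{proof}

\subsection{The energy densities}
For crystals $Y^\pm$ of orientations $a,b$ and a unit vector $\nu$, put
\[
Y=(Y^+\cap\{y\cdot\nu>-2\})\cup(Y^-\cap\{y\cdot\nu<2\}),\qquad D=\R^2 .
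\]
We also allow the empty phase $b=0$, for which $Y^-=\emptyset$ and $D=\{y\cdot\nu>0\}$.

\begin{definition}
Minimize $\mu_X(Q^\nu_{T+10})$ over the coverings $X$ of $D$ that equal $Y$ outside $Q^\nu_T$. Let $m_T(a,b,\nu)$ be the supremum of this minimum over the translations of $Y^\pm$. The \emph{energy density} is
\[
\psi(a,b,\nu)=\liminf_{T\to\infty}\frac{m_T(a,b,\nu)}T .
\]
\end{definition}

The minimizers are those with fewest points in $Q^\nu_T$; we call them \emph{tiles}. They are tame with an absolute constant, since a crowded set of points can be exchanged for the nearby points of $Y$. Given two crystals patched along a long segment normal to $\nu$, we may insert a \emph{row of tiles} at spacing $T+20$. Its excess is at most $m_T+C$ per tile.

\begin{lemma}\label{frame}
Let $T_n\to\infty$ and $Q_n=Q^\nu_{T_n}$. Let $X_n$ be $M$-tame coverings of $D$ near $Q_n$, with $|\mu_{X_n}|(Q_n)=O(T_n)$. Suppose that the rescaled orientations converge in $L^1$ to $a$ on the upper half of $Q^\nu_1$ and, if $b\ne0$, to $b$ on the lower half. Let $a_n\to a'$ and $b_n\to b'$, with $b_n=0$ exactly when $b=0$. Then
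\[
\limsup_n\frac{m_{T_n}(a_n,b_n,\nu)-\mu_{X_n}(Q_n)}{T_n}\le C\omega(\max\{|a-a'|,|b-b'|\}).
\]
\end{lemma}
\begin{proof}
Fix $t$ slightly larger than the maximum, or $t=2$ if the maximum is $2$. Fix also $\ell\gg1/t$ and $\delta>0$. By averaging, there is a concentric square $Q'$, with side between $(1-2\delta)T_n$ and $(1-\delta)T_n$, such that the following holds. In the $2\ell$-neighbourhood of $\partial Q'$, the mass of $|\mu_{X_n}|$ is bounded in $n$, and the $L^1$-distance of the orientation from its limit is $o(T_n)$.

Cut $\partial Q'\cap D$ into windows of length $\ell$. By Lemma \ref{cell}(i), near all but $o(T_n)$ of them $X_n$ is $\epsilon(t)$-close to a crystal of orientation $a$ or $b$. At such a window keep $X_n$ on the inner side. Moving outwards, join it to that crystal by Corollary \ref{join}(b), and join that crystal to the prescribed one by Corollary \ref{join}(a). Use $Y$ further out. Patch between consecutive windows and along the remaining ones.

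For any translations of the prescribed crystals, this gives a competitor with excess at most
\[
\mu_{X_n}(Q')+C\omega(t)T_n+C_M\frac{T_n}{t\ell}+C\delta T_n+o(T_n).
\]
Also $\mu_{X_n}(Q')\le\mu_{X_n}(Q_n)+C_M\delta T_n$. Let $n\to\infty$, then $\ell\to\infty$ and $\delta\to0$, and finally decrease $t$.
\end{proof}

\begin{proposition}\label{props}
{\rm(i)} As $T\to\infty$, $m_T\le(\psi+o(1))T$ uniformly in $(a,b,\nu)$.

{\rm(ii)} The function $\psi$ is continuous, and changing the orientations by at most $t$ changes it by at most $C\omega(t)$.

{\rm(iii)} For $a,b\in S^1$,
\[
c\,\omega(|a-b|)\le\psi(a,b,\nu)\le C\omega(|a-b|),\qquad
\psi(a,b,\nu')\le(1+C|\nu-\nu'|)\,\psi(a,b,\nu).
\]

{\rm(iv)} $\kappa/2\le\psi(a,0,\nu)\le C$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{frame} to a row of tiles with $T$ large and $m_T/T$ close to $\psi(a,b,\nu)$. Since $m_T$ is invariant under rotating the whole configuration, this proves (i) and (ii). Applying the lemma to a single crystal gives $\psi\le C\omega(|a-b|)$.

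Applying \eqref{rs} to rows of tiles gives $|a-b|\le C\psi/\log(e+1/\psi)$, which is the lower bound in (iii). For the last inequality in (iii), approximate the line normal to $\nu'$ by a staircase of period $\sqrt{T_n}$ with steps normal to $\nu$. Put rows of tiles on its steps and risers, and use Lemma \ref{frame} and the two bounds just proved.

The lower bound in (iv) is the count in Lemma \ref{cell}(iii). The upper bound follows by taking $X=Y$.
\end{proof}

\subsection{The limit}
A \emph{partition} of an open set $U$ is a function $u\in BV(U;S^1)$ with finitely many values. Extending it by $0$, we set
\[
F(u;W)=\int_{J_u\cap W}\psi(u^+,u^-,\nu_u)\,d\HH,\qquad F(u)=F(u;\R^2),
\]
where $\nu_u$ is the inner normal on $\partial U$. Let $\gamma(\Omega)$ be the infimum of $F$ over the partitions of $\Omega$. By Proposition \ref{props}, $\frac\kappa2\HH(\partial\Omega)\le\gamma(\Omega)<\infty$.

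\begin{theorem}\label{main}
As $R\to\infty$,
\[
A\,N(R\Omega)=|\Omega|R^2+\gamma(\Omega)R+o(R).
\]
\end{theorem}

We use the density theorem of Braides, Conti and Garroni \cite{BCG}. A partition of a bounded Lipschitz domain is the $L^1$-limit of polygonal partitions with the same values, and all interior interfacial energies with continuous densities converge. The traces then converge too. By first extending the partition across the boundary, and translating slightly, we may take the polygonal partitions to be defined near the closure of the domain, with edges meeting the boundary in finitely many points.

\begin{lemma}[rounding]\label{round}
Let $v\in BV(U;\mathbb C)$ with $|v|\le1$. Let $J\subset J_v$ be a Borel set on which $|v^\pm|=1$, and let $0<t<1/10$. There is a partition $u$ of $U$ with $|u-v|\le C(t+1-|v|)$ and
\[
F(u;U)\le\int_J\psi(v^+,v^-,\nu_v)\,d\HH+C\log(1/t)\bigl(t\,\HH(J)+|Dv|(U\setminus J)\bigr).
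\]
\end{lemma}
\begin{proof}
Round the real and imaginary parts of $v$ to a randomly shifted grid of mesh $t$, obtaining $\tilde v$. By the coarea formula, some shift gives $\tilde v\in BV$ and $|D\tilde v|(U\setminus J)\le2|Dv|(U\setminus J)$.

For a random $\rho\in(\frac14,\frac12)$, put $u=\tilde v/|\tilde v|$ where $|\tilde v|>\rho$, and $u=1$ elsewhere. A jump of $\tilde v$ has size $s\ge t$, and its expected cost is at most $C\omega(s)\le Cs\log(1/t)$ for $s\le2$; larger jumps have bounded cost. On $J$ use Proposition \ref{props}(ii).
\end{proof}

Call a square $Q$ of side $T$ \emph{$\delta$-flat} for $D$ if two conditions hold. Its vertices are at distance at least $\delta T$ from $\partial D$. The set $\partial D\cap2Q$ is empty, or lies in an arc of $\partial D$ with ends outside $2Q$ along which the normal varies by at most $T^{-2}$.

\begin{lemma}\label{local}
For all $\delta,M$ there is $T_0$ with the following property. Let $Q$ be a $\delta$-flat square of side $T\ge T_0$. Let $X$ be an $M$-tame covering of $D$ near $2Q$, with $|\mu_X|(2Q)\le MT$ and orientation $z$. Then there is a partition $u$ of $Q\cap D$ with
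\[
\int_{Q\cap D}|u-z|\le\delta T^2,\qquad F(u;Q)\le\mu_X(Q)+\delta T .
\]
\end{lemma}
\begin{proof}
Take counterexamples with $T_n\to\infty$ and rescale them to the open unit square $Q$. Along a subsequence the domains converge to a set $U$, which we may assume nonempty. It is either $Q$ or the part of $Q$ on one side of a segment $\Gamma$ that avoids the vertices. The orientations converge to some $z$ by Theorem \ref{comp}. The rescaled excess measures converge on $\overline Q$ to a measure $\mu$ whose negative part is at most $C\HH|_\Gamma$. In particular $\mu(Q)\le\liminf\mu_{X_n}(Q_n)/T_n$.

Let $J_t=J_z\cap\{\Theta>\sqrt t\}$. The set $\{\Theta>\sqrt t\}$ has length at most $Ct^{-1/2}$, so it carries no diffuse part of $Dz$. Hence \eqref{rs} gives
\begin{equation}\label{tail}
\log(1/t)\bigl(t\,\HH(J_t)+|Dz|(U\setminus J_t)\bigr)\le C\sqrt t\log(1/t)+C\mu(U\cap\{0<\Theta\le\sqrt t\}).
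\end{equation}
The right side tends to $0$ with $t$.

We now use the blow-up method \cite{FM}. At $\HH$-almost every $y\in J_t\cup\Gamma$, the density of $\mu$ with respect to length is $\lim_{\rho\to0}\mu(y+Q^\nu_\rho)/\rho$. At almost every such point the limit of the total variations also has finite density, and the blow-ups of $z$ converge to its traces. So a diagonal sequence satisfies the hypotheses of Lemma \ref{frame}. For $y\in\Gamma$ we first replace $D_n$ by a half-plane locally contained in it, which moves the boundary by $O(1/T_n)$, and we centre the squares on its edge.

Thus the density is at least $\psi(z^+,z^-,\nu)$, with $z^-=0$ on $\Gamma$. The rest of $\mu$ is nonnegative, so
\[
\int_{J_t\cup\Gamma}\psi(z^+,z^-,\nu)\,d\HH\le\mu(Q).
\]
By Lemma \ref{round}, \eqref{tail} and the density theorem, there is a polygonal partition $u$, defined near $\overline U$, with $\int_U|u-z|<\delta/2$ and $F(u1_U;Q)<\mu(Q)+\delta/2$. Restrict it to the rescaled $Q_n\cap D_n$. The boundaries converge together with their normals, so the energies converge. This is a contradiction.
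\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=R\Omega$ and $E_R=A\,N(D)-|D|$.

\emph{Lower bound.} Let $X$ be a minimal covering of $D$, with orientation $z$. We construct a partition of $D$ whose energy exceeds $E_R$ by an arbitrarily small multiple of $R$.

\emph{Step 1: choice of scales.} Let $\sigma=|\mu_X|+\HH|_{\partial D}$, which has mass at most $CR$ by \eqref{dens}. Put $K=R^{1/4}$ and
\[
s(y)=\sup\{s:\sigma(B_s(y))\le K\}.
\]
This function is $1$-Lipschitz, and $cK\le s\le\dist(\cdot,\partial D)+CK$. The set $\{s\le2^j\}$ is covered by $CR/K$ discs of radius $C2^j$. Hence $\int_Ds^{-2}\le C(R/K)\log R$.

Fix a large integer $n$ and put $\eta_j=2^{-n^j}$. For some $1\le j\le n$, the set $\{K/\eta_j<s\le K/\eta_{j+1}\}$ has $\sigma$-mass at most $CR/n$. Set
\[
\eta=\eta_j,\qquad T=4K/\eta,\qquad t=\eta^2 .
\]
Since $\log(1/\eta_{j+1})=n\log(1/\eta)$, we have
\begin{equation}\label{pig}
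\int_{\{s>T/4\}}\frac{d\sigma}{\log(s/K)}\le\frac{CR}{n\log(1/\eta)} .
\end{equation}

\emph{Step 2: the region of low excess.} On $G=D\cap\{s>T\}$, let $v(y)$ be a smooth average of $z$ over $B_{s(y)/40}(y)$. For $y\in D$ with $s(y)>T/2$, Lemma \ref{rigid} bounds $s^{-1}\min_a\int_{B_{s/10}(y)}|z-a|$ by a constant times
\[
b(y)=\frac{\sigma(B_{s/2}(y))}{\log(s/K)}+\sqrt K .
\]
By Fubini's theorem and \eqref{pig},
\begin{equation}\label{passive}
\int_G\Bigl(|\nabla v|+\frac{|z-v|}s\Bigr)\le C\int_{D\cap\{s>T/2\}}\frac b{s^2}\le\frac{CR}{n\log(1/\eta)}+o(R).
\end{equation}
Lemma \ref{round} with $J=\emptyset$ gives a partition $u_0$ of $G$ with
\[
|u_0-z|\le C(t+|z-v|),\qquad F(u_0;G)\le CR/n+o(R).
\]

\emph{Step 3: the remaining region.} Take a grid of side $T$ with a uniformly random shift. Call a square \emph{active} if it contains a point with $s\le3T$. There are at most $CR/K$ active squares, so their total perimeter is at most $CR/\eta$.

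Fix a small $\delta>0$, and let $Q^+$ be the concentric square of side $(1+2\delta)T$. If $Q$ is active and $Q^+$ is $\delta^2$-flat, let $u_Q$ be the partition of $Q^+\cap D$ given by Lemma \ref{local} with parameter $\delta^2$. The other active squares are \emph{exceptional}, and there we put $u_Q=1$. Since the normal of $\partial\Omega$ has bounded variation, at most $CT^2$ squares fail the condition on the normal. The expected number failing the condition on the vertices is at most $C\delta^2R/T$. So the exceptional squares have expected total perimeter at most $C\delta^2R+o(R)$.

The collars of width $\delta T$ around the grid lines have expected $\sigma$-mass at most $C\delta R$, and $\mu_X\ge0$ on the inactive squares. Hence, in expectation,
\[
\sum_QF(u_Q;Q^+)\le E_R+C\delta R/\eta+o(R).
\]

\emph{Step 4: assembly.} Shift the grid again, by a random vector in $(-\delta T,\delta T)^2$. Define $u=u_Q$ on each shifted active square, and $u=u_0$ on the rest of $D$. New jumps occur only on the sides of active squares. There we use $\psi\le C$ next to exceptional squares, and otherwise
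\[
\psi(u^+,u^-,\nu)\le C\log(1/t)\bigl(t+|u^+-z|+|u^--z|\bigr).
\]
Averaging over the second shift bounds the integral of $|u_Q-z|$ on the sides of each square by $C\delta T$. The sides adjacent to inactive squares lie in $\{2T<s<5T\}$. The total shift is uniform, so the expected integral of $|z-v|$ on them is at most $CT^{-1}\int_{D\cap\{2T<s<5T\}}|z-v|$, which \eqref{passive} controls.

Therefore some choice of the shifts gives
\[
R\,\gamma(\Omega)\le F(u)\le E_R+CR\Bigl(\frac1n+\Bigl(\eta+\frac\delta\eta\Bigr)\log\frac1\eta\Bigr)+o(R).
\]
For fixed $n$, the number $\eta\le2^{-n}$ takes finitely many values. Let $R\to\infty$, then $\delta\to0$, then $n\to\infty$. This gives $\liminf E_R/R\ge\gamma(\Omega)$.

\emph{Upper bound.} Let $u$ be a polygonal partition of $\Omega$, and fix $T$. Choose a crystal for each value of $u$, and patch these crystals along the dilated partition. Along its edges and along $\partial D$, place disjoint squares of side $T+20$, aligned with the curve.

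Apart from a number of positions bounded independently of $R$, consecutive squares leave gaps of bounded length, each square meets just two phases, and the normal varies in it by at most $T^{-2}$. Insert a tile in each of these squares. On $\partial D$ use a half-plane that contains $D$ locally and differs from it by $O(1/T)$. Each square then has excess at most $m_T+C$. By Proposition \ref{props}(i) and (ii), $\limsup E_R/R\le F(u)+o(1)$ as $T\to\infty$. The density theorem concludes the proof.
\end{proof}

\section{Rectangles and the sphere}
\subsection{Rectangles of largest area}
\begin{corollary}
Let $S_n$ be the largest area of a rectangle that can be covered by $n$ unit discs. Then
\[
\lim_{n\to\infty}\frac{An-S_n}{\sqrt n}=\sqrt A\,\inf\{\gamma(\Omega):\Omega\text{ a rectangle of area }1\}.
\]
\end{corollary}
\begin{proof}
Theorem \ref{main}, applied to each fixed rectangle, bounds the upper limit by the right side. By Lemma \ref{cell}(iii), the optimal rectangles therefore have bounded aspect ratio. The proof of the lower bound is uniform over such rectangles, and it gives the opposite inequality.
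\end{proof}

\subsection{The sphere}
\begin{theorem}\label{sphere}
There is $\gamma_*\in(0,\infty)$ such that the least number $N_R$ of caps of geodesic radius $1$ covering the sphere of radius $R$ satisfies
\[
A\,N_R=4\pi R^2+\gamma_*R+o(R).
\]
Consequently the least density of a covering of the sphere by $n$ equal caps is
\[
\vartheta_n=\frac{2\pi}{\sqrt{27}}+\frac{\sqrt\pi\,\gamma_*}{2A^{3/2}}\,n^{-1/2}+o(n^{-1/2}).
\]
\end{theorem}

We first describe $\gamma_*$. An orientation on the sphere is a unit section of the sixth complex tensor power of the tangent bundle. Project the dyadic subdivisions of the faces of a cube onto the unit sphere. Call the $6\cdot4^k$ cells of generation $k$ \emph{plates}, and give each plate the stereographic chart at its centre.

Consider the sections $u$ that are partitions in each of these charts. Since $\psi$ is invariant under rotations, $F(u)$ is well defined, using spherical length and including the jumps between plates. Let $\Gamma_k$ be its infimum. We prove the theorem with
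\[
\gamma_*=\liminf_{k\to\infty}\Gamma_k .
\]

\begin{proof}
Define the excess by \eqref{exc} with spherical Voronoi cells, and put $E_R=A\,N_R-4\pi R^2$. For tame coverings, Lemma \ref{cell}(i) and (ii) hold with an error $O(R^{-2})$ in $\e(x)$. These errors have bounded sum.

\emph{Upper bound.} Fix $k$ and a section $u$ that is polygonal in each chart. We may assume that its edges meet the dyadic edges inside the plates in a set of zero length.

We use Lambert's equal-area charts, within distance $CR^{3/5}$ of their centres. There the metric has determinant $1$, differs from the identity by $O(R^{-4/5})$, and has gradient $O(R^{-7/5})$. So the spherical and planar circumradii of a $d$-regular triangle differ by $O(d^2+R^{-7/5})$. Thus Lemma \ref{phase} holds on the sphere for $r_i\le CR^{3/5}$, with each push made in the chart at its core. It gives a covering by caps of radius $1+O(R^{-7/5})$. Rescaling these to radius $1$ changes the total excess by $O(R^{3/5})$.

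Subdivide each plate into dyadic cells of size about $R^{3/5}$. Start from the frame of the stereographic chart at the centre of the plate, and transport it in parallel from the centre of each dyadic cell to the centres of its children. The resulting frames differ from that of the stereographic chart by $O(4^{-k})$. By the Gauss--Bonnet formula, two adjacent finest cells whose last common ancestor has generation $j$ have frames differing by $O(4^{-j})$. The edges of this type have total length $O(2^jR)$.

For each value $a$ of $u$ on the plate, put in each finest cell the crystal, in its Lambert chart, that has orientation $a$ in its frame. Extend the outer cells slightly beyond the plate. Cut an edge of type $j$ into seams of length about $\min\{4^j,R^{3/5}\}$, but not less than a large constant. The transition between adjacent Lambert charts differs from a rigid motion by a map whose first three derivatives are $O(R^{-4/5})$, $O(R^{-7/5})$ and $O(R^{-2})$. So Lemma \ref{seam} applies, and then Lemma \ref{phase}.

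Use the resulting covering on the set $\{u=a\}$. Away from the jumps of $u$ and the borders of the plates, the total excess is at most
\[
CR\sum_{j\ge k}2^j\omega(4^{-j})+o(R)\le C(k+1)2^{-k}R+o(R).
\]

Now fix a large $T$ and place squares of side $T+20$ along the jump curves and the borders. Only $o(R)$ cores lie within any fixed distance of these curves. Hence, near all but $o(R)$ of the squares, the coverings on both sides are $o(1)$-close to crystals in the local Lambert chart.

Group the squares into blocks of $T$ consecutive ones, separated by gaps of length $T$. Apply the construction of Corollary \ref{join}(b), with $1/t$ a small multiple of $T$, along a rectangle around each block. This makes both coverings exact crystals near the block, at cost $O(\log T)$ per square. Then patch them and insert tiles. The chart at the centre of a block distorts distances by only $O_T(R^{-2})$.

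Inside a plate, the two orientations at a tile are those of $u$ turned by a common angle $O(4^{-k})$, up to $o(1)$. There we use the last inequality of Proposition \ref{props}(iii). On the borders, which have length $O(2^kR)$, we use Proposition \ref{props}(ii). Letting $R\to\infty$ and then $T\to\infty$, and using the density theorem, we obtain
\begin{equation}\label{up}
\limsup_{R\to\infty}E_R/R\le(1+C4^{-k})\Gamma_k+C(k+1)2^{-k}.
\end{equation}
In particular $E_R\le CR$.

\emph{Lower bound.} We follow Steps 1--4 of the planar proof, with $\sigma=|\mu_X|$ and with $k$ defined by $2^{-k}=\eta$. There are three changes.

First, replace $s$ by $\min\{s,R^{3/5}\}$. This adds $O(R^{4/5}\sqrt K)=o(R)$ to \eqref{passive}. Define the lattice field by projecting the triangles of good cells radially onto their chordal triangles. In the stereographic chart centred at $y$, curvature adds $O(s^6/R^4+s^2/R^2)=O(1)$ to its energy in $B_{s/2}(y)$, so Lemma \ref{rigid} applies as before. Define $v$ by averaging with radial parallel transport. Then \eqref{passive} holds for the covariant derivative. The derivative in the chart of a plate differs from it by $O(\eta/R)$. So rounding $v$ separately on each plate costs an additional $C\eta\log(1/\eta)R$.

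Second, take the grids in the charts of the plates. Stereographic projection preserves empty circles and moves the centres of bounded ones by $O(1/R)$. On a grid square its conformal factor is constant up to $O(T/R)$. After a constant rescaling we therefore have a planar covering with the same Voronoi combinatorics, in which each $\e(x)$ has changed by $O(T/R)$. The error per square is $O(T^3/R)=o(T)$. Patching still gives \eqref{dens} for $\rho\le CT$. So Lemma \ref{local} applies.

Third, we account for the borders of the plates, whose length is $O(R/\eta)$. Rotate $X$ at random beforehand, and declare the active squares within $CT$ of a border exceptional. Their expected number is $O(\eta^{-2})$. Since $s\le R^{3/5}$, \eqref{passive} shows that the expected integral of $|z-v|$ along the borders in $G$ is $o(R)$. Hence the jumps there cost at most $C(R/\eta)\,t\log(1/t)+o(R)$.

Altogether,
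\[
R\,\Gamma_k\le E_R+CR\Bigl(\frac1n+\Bigl(\eta+\frac\delta\eta\Bigr)\log\frac1\eta\Bigr)+o(R)
\]
for some $k\ge n$. The same limits as before give $\gamma_*\le\liminf E_R/R<\infty$. Together with \eqref{up}, this proves $E_R/R\to\gamma_*$.

\emph{Positivity.} By Proposition \ref{props}(iii), a section admissible for $\Gamma_k$ has total covariant variation at most $CF(u)+C2^{-k}$. If $\gamma_*$ were $0$, compactness in $BV$ would give a parallel unit section. None exists, because the curvature is nonzero.

Finally, let $1/R$ be the least angular radius of $n$ equal caps covering the sphere. By monotonicity of $N_R$ we have $An=4\pi R^2+\gamma_*R+o(R)$. Inserting this in $\vartheta_n=\frac n2(1-\cos(1/R))$ gives the second formula.
\end{proof}

\end{document}
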